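\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=29.5mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\cart}{\mathbin{\square}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dsn}{dsn}

\title{The stack-number of graph products in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a constant factor, the stack-number of the strong product of any fixed number $d\ge3$ of paths. If the paths have $n_1\ge\dots\ge n_d\ge2$ vertices, then it is $\Theta((n_3\cdots n_d)^{1/3})$. Eppstein, Hickingbotham, Merker, Norin, Seweryn and Wood proved this for three paths of equal length.

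The lower bound holds for every triangulation of a Cartesian product of arbitrary connected graphs, with no dependence on their degrees. The upper bound uses orderings of quadratic polynomials, and it extends to trees: the strong product of any $d$ trees with $n$ vertices and bounded degree has stack-number $\Theta(n^{(d-2)/3})$.

For bounded-degree trees of different orders, our bounds differ by a factor of $O(\log(2n_2/n_3))$. This factor cannot be replaced by a constant, since we show that strong products of two complete binary trees have unbounded stack-number.
\end{abstract}

\maketitle

\section{Introduction}

Stack layouts, also called book embeddings, have been studied since the 1970s~\cite{BK79}. They arise in the design of processor arrays~\cite{CLR87} and in complexity theory~\cite{GKS89}. Given an ordering $<$ of the vertices of a graph $G$, two edges $vw$ and $xy$ \defn{cross} if $v<x<w<y$. A \defn{stack} is a set of edges no two of which cross. An \defn{$s$-stack layout} is a vertex ordering together with a partition of $E(G)$ into $s$ stacks, and the \defn{stack-number} $\sn(G)$ is the least $s$ for which one exists. Planar graphs have stack-number at most $4$~\cite{Yan89}, and graphs with $m$ edges have stack-number $O(\sqrt m)$~\cite{Malitz}. Lower bounds for specific sparse graphs are much harder to find.

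Graph products are a source of such bounds. The \defn{strong product} $G_1\boxtimes\dots\boxtimes G_d$ has vertex-set $V(G_1)\times\dots\times V(G_d)$, and two distinct vertices are adjacent if they are equal or adjacent in every coordinate. The \defn{Cartesian product} $G_1\cart\cdots\cart G_d$ keeps only the edges that change one coordinate. A \defn{square} is a $4$-cycle of the Cartesian product that uses two coordinates. A \defn{triangulation} is obtained by adding one diagonal to each square, so it is a subgraph of the strong product.

Let $P_n$ be the path with $n$ vertices. Eppstein, Hickingbotham, Merker, Norin, Seweryn and Wood~\cite{EHMNSW} proved that $\sn(P_n\boxtimes P_n\boxtimes P_n)\in\Theta(n^{1/3})$. Our first theorem covers every dimension and all side lengths.

\begin{thm}\label{t:paths}
For fixed $d\ge3$ and all $n_1\ge\dots\ge n_d\ge2$,
\[\sn(P_{n_1}\boxtimes\dots\boxtimes P_{n_d})\in\Theta\big((n_3\cdots n_d)^{1/3}\big).\]
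\end{thm}

Thus the product of $d$ copies of $P_n$ has stack-number $\Theta(n^{(d-2)/3})$. For $d\ge4$, the results of \cite{EHMNSW} and \cite{Malitz} place it between $\Omega(n^{1/3})$ and $O(n^{d/2})$.

Consider the lower bound first. For three $n$-vertex trees with maximum degrees $\Delta_1\ge\Delta_2\ge\Delta_3$, it is shown in~\cite{EHMNSW} that every triangulation of their Cartesian product has stack-number $\Omega((n/(\Delta_1\Delta_2))^{1/3})$. For three arbitrary connected graphs, that paper shows only that the stack-number tends to infinity, using a doubly logarithmic bound of Dujmovi\'c, Eppstein, Hickingbotham, Morin and Wood~\cite{DEHMW}. In fact the degrees are irrelevant.

\begin{thm}\label{t:lower}
Let $d\ge3$, and let $G_1,\dots,G_d$ be connected graphs with $n_1\ge\dots\ge n_d\ge2$ vertices. Every triangulation $G$ of $G_1\cart\cdots\cart G_d$ satisfies
\[\sn(G)\ge\Big(\frac{n_3\cdots n_d}{6d^2}\Big)^{1/3}.\]
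\end{thm}

Suppose that the vertices of a graph are ordered as $v_1,\dots,v_N$. For $0\le a\le b\le N$, the \defn{$(a,b)$-colouring} makes the first $a$ vertices red, the next $b-a$ green, and the rest blue. A triangle is \defn{rainbow} if it has all three colours. After passing to spanning trees of the factors, Theorem~\ref{t:lower} follows at once from the next two lemmas, which are proved in Section~\ref{s:lower}.

\begin{lem}\label{l:many}
Let $d\ge3$, and let $G$ be a triangulation of the Cartesian product of trees $T_1,\dots,T_d$ with $n_1\ge\dots\ge n_d\ge2$ vertices. For every ordering of $V(G)$, some $(a,b)$-colouring has at least $n_3\cdots n_d/(6d^2)$ vertex-disjoint rainbow triangles.
\end{lem}

\begin{lem}\label{l:few}
In the ordering of an $s$-stack layout, every $(a,b)$-colouring has at most $s^3$ vertex-disjoint rainbow triangles.
\end{lem}

Lemma~\ref{l:few} is a special case of a lemma in~\cite{EHMNSW}, where the idea of counting triangles also originates. The proof of Lemma~\ref{l:many} is a discrete form of the argument behind Gromov's overlap theorem~\cite{Gromov}; see also Karasev~\cite{Kar12}. The degrees disappear because we count two-dimensional slices of the product, and parallel slices are disjoint.

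We turn to upper bounds. The \defn{dispersable stack-number} $\dsn(G)$ is the least number of stacks in a layout whose stacks are all matchings. It is bounded exactly when the stack-number and the maximum degree are both bounded. For such graphs $G$, Hadamard matrices are used in~\cite{EHMNSW} to show that $\sn(G\boxtimes P_n)\in O(n^{1/2-\epsilon})$, where $\epsilon$ tends to $0$ as the chromatic number of $G$ grows. We obtain the exponent $1/3$ for every such $G$, and we allow any number of paths.

\begin{thm}\label{t:fibre}
If $\dsn(G)\le s$, then for all positive integers $r,m_1,\dots,m_r$,
\[\sn(G\boxtimes P_{m_1}\boxtimes\dots\boxtimes P_{m_r})\le48^{r+1}(s+1)^3(m_1\cdots m_r)^{1/3}.\]
\end{thm}

Since $\dsn(P_n\boxtimes P_n)\le8$ for all $n$~\cite{EHMNSW}, Theorems~\ref{t:lower} and~\ref{t:fibre} imply Theorem~\ref{t:paths}. The orderings used for Theorem~\ref{t:fibre} are a translation-invariant version of the algebraic permutations of Beame, Blais and Huynh-Ngoc~\cite{BBH}. Combining them with a layout built at many scales gives the following result for trees.

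\begin{thm}\label{t:trees}
Fix $d\ge3$ and $\Delta\ge2$. If $T_1,\dots,T_d$ are trees with maximum degree at most $\Delta$ and with $n_1\ge\dots\ge n_d\ge2$ vertices, then
\[\sn(T_1\boxtimes\dots\boxtimes T_d)\in O\big((n_3\cdots n_d)^{1/3}\log(2n_2/n_3)\big).\]
\end{thm}

\begin{cor}\label{c:trees}
Fix $d\ge3$ and $\Delta\ge2$. For any $d$ trees with $n\ge2$ vertices and maximum degree at most $\Delta$, their strong product and every triangulation of their Cartesian product have stack-number $\Theta(n^{(d-2)/3})$.
\end{cor}

The degree bound is needed here, since the strong product of two $n$-vertex stars contains $K_{n-1,n-1}$ and so has stack-number $\Omega(n)$. One might hope for a common generalisation of Theorem~\ref{t:paths} and Corollary~\ref{c:trees} to bounded-degree trees of all orders. Our last result shows that this is false. Let $B_h$ be the complete binary tree of height $h$.

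\begin{thm}\label{t:binary}
Every triangulation of $B_h\cart B_h$ has stack-number $\Omega((h/\log h)^{1/3})$.
\end{thm}

Taking $T_1=T_2=B_h$ and $n_3=\dots=n_d=2$, we see that the logarithm in Theorem~\ref{t:trees} cannot be removed. We do not know its optimal replacement.

\section{Connections}

For fixed $d$, the strong product of $d$ copies of $P_n$ has bounded degree and bounded queue-number~\cite{Wood05}. It has $N=n^d$ vertices, so by Theorem~\ref{t:paths} its stack-number is $\Theta(N^{1/3-2/(3d)})$. Hence for every $\epsilon>0$ there is an explicit family with bounded degree, bounded queue-number and stack-number $\Omega(N^{1/3-\epsilon})$. The three-dimensional grids of~\cite{EHMNSW} give the exponent $1/9$.

Corollary~\ref{c:trees} extends to connected $n$-vertex factors of bounded degree and bounded treewidth. By a theorem of Ding and Oporowski~\cite{DO95}, each such graph is a subgraph of $T\boxtimes K_c$, where $c$ is bounded and $T$ is a bounded-degree tree with at most $n$ vertices. Now apply the inequality $\sn(G\boxtimes K_t)\le\max\{3t\sn(G),\lceil t/2\rceil\}$ from~\cite{EHMNSW} with $t=c^d$.

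For paths of equal length, Lemma~\ref{l:many} is a discrete waist inequality for the cube. Inequalities of this kind are known; see Karasev~\cite{Kar13} and Hume~\cite{Hume}. Liu, Norin and Wood~\cite{LNW} apply a related bramble theorem of Norin to triangulated three-dimensional grids.

Theorem~\ref{t:binary} complements two results on the strong product of a tree and a path. Pupyrev~\cite{Pupyrev} proved that its stack-number is bounded when the tree has bounded degree, and Leung~\cite{Leung} proved that it is unbounded for general trees.

\section{Proofs of Lemmas~\ref{l:many} and~\ref{l:few}}\label{s:lower}

\begin{proof}[Proof of Lemma~\ref{l:few}]
Assign to each rainbow triangle the triple of stacks containing its red--green, green--blue and red--blue edges. Given two disjoint rainbow triangles, record for each colour which triangle has the earlier vertex of that colour. Two colours give the same answer, and then the two edges with these colours cross. So the triples are distinct.
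\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:many}]
Let $v_1,\dots,v_N$ be the ordering of $V=V(G)$, and let $m=n_3\cdots n_d$. Let $\nu$ be the maximum, over all $(a,b)$, of the number of disjoint rainbow triangles. Any triangle is rainbow in some colouring, so $\nu\ge1$. Put $\epsilon=\binom d2\nu/m$. It suffices to prove that $\epsilon\ge1/12$, so suppose that $\epsilon<1/12$. Below, $x,y,z$ are independent uniformly random vertices.

For $i<j$, an \defn{$(i,j)$-slice} is a subgraph induced by fixing every coordinate except the $i$-th and $j$-th. There are at least $m$ of these, and they are disjoint. So in any $(a,b)$-colouring, a uniformly random $(i,j)$-slice contains a rainbow triangle with probability at most $\nu/m$.

Let $P(x,y)$ be the path from $x$ to $y$ that makes $d$ \defn{moves}, where move $i$ takes the $i$-th coordinate from $x_i$ to $y_i$ along $T_i$. Let $g_{a,b}(x,y)\in\mathbb F_2$ be the parity of the number of red--blue edges of $P(x,y)$ in the $(a,b)$-colouring. We claim that
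\begin{equation}\label{e:cocycle}
\Pr\big[g_{a,b}(x,y)+g_{a,b}(y,z)\ne g_{a,b}(x,z)\big]\le\epsilon.
\end{equation}
Write $1,\dots,d,1',\dots,d'$ for the moves of $P(x,y)$ followed by those of $P(y,z)$. Using swaps of consecutive moves, bring $1'$ next to $1$, then $2'$ next to $2$, and so on. The resulting walk $1,1',\dots,d,d'$ has the same edges as $P(x,z)$ modulo $2$, because each $T_i$ is a tree. For each $i<j$, the moves $j$ and $i'$ are swapped once. This changes the walk, modulo $2$, by the boundary of a rectangle in the $(i,j)$-slice whose $k$-th coordinate is
\[z_k\text{ for }k<i,\qquad y_k\text{ for }i<k<j,\qquad x_k\text{ for }k>j.\]
That slice is uniformly distributed, and the boundary of the rectangle is a sum modulo $2$ of triangles in it. A triangle has an odd number of red--blue edges only if it is rainbow. A union bound over $i<j$ proves \eqref{e:cocycle}.

By \eqref{e:cocycle}, for a suitable fixed $z$ the function $h_{a,b}=g_{a,b}(\cdot,z)$ satisfies
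\begin{equation}\label{e:potential}
\Pr\big[g_{a,b}(x,y)\ne h_{a,b}(x)+h_{a,b}(y)\big]\le\epsilon.
\end{equation}
In two cases we choose $h_{a,b}$ differently. If $a=0$ or $b=N$, then there are no red--blue edges, and we take $h_{a,b}=0$. If $0<a=b<N$, then there are no green vertices, and we take the indicator function of $\{v_1,\dots,v_a\}$. In both cases \eqref{e:potential} still holds.

Form a plane graph $\Lambda$ on the integer points $(a,b)$ with $0\le a\le b\le N$. Join points at distance $1$, and also join $(a,a)$ to $(a+1,a+1)$. Each inner face has three or four edges. If $pp'$ is an edge of $\Lambda$, then the two colourings differ at a single vertex $w$. The $i$-th move of $P(x,y)$ visits $w$ with probability at most $n_i/N\le1/m$. Hence
\[\Pr[g_p(x,y)\ne g_{p'}(x,y)]\le d/m\le\epsilon.\]
By \eqref{e:potential}, the function $f=h_p+h_{p'}$ satisfies $\Pr[f(x)\ne f(y)]\le3\epsilon$. If the less common value of $f$ has density $\rho\le1/2$, then this probability is $2\rho(1-\rho)\ge\rho$. So $f$ equals some constant $\sigma(pp')\in\mathbb F_2$ outside a set of density at most $3\epsilon<1/4$.

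For each inner face, some vertex of $G$ avoids the exceptional sets of all its edges. Evaluating at that vertex shows that $\sigma$ sums to $0$ around the face. Therefore $\sigma$ sums to $0$ around the outer face. However, $\sigma$ vanishes along the sides $a=0$ and $b=N$. Along the diagonal, $f$ is the indicator of a single vertex, so $\sigma=0$, except on the edge from $(N-1,N-1)$ to $(N,N)$. There $f$ is the indicator of $V\setminus\{v_N\}$, so $\sigma=1$. This is a contradiction.
\end{proof}

\section{Upper Bound for Paths}

Let $A$ be $\mathbb Z$ or $\mathbb Z^d$, ordered lexicographically. Let $\mathcal Q$ be the group of polynomials $f(t)=f_0+f_1t+f_2t^2$ with coefficients in $A$. For a positive integer $k$, write $f\prec_k g$ if $(f(k),f'(k),f_2)$ lexicographically precedes $(g(k),g'(k),g_2)$. This is a total order on $\mathcal Q$, and it is invariant under translation. Up to scaling, these are the linear forms of Beame et al.~\cite{BBH}, who reduce the leading one modulo a prime.

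\begin{lem}\label{l:opposite}
Let $k\ne\ell$, and let $f,g\in\mathcal Q$ be distinct with $f(k)+f(\ell)=g(k)+g(\ell)$. Then $f\prec_k g$ if and only if $g\prec_\ell f$.
\end{lem}

\begin{proof}
Put $u=g-f$, so that $u(k)=-u(\ell)$. If this value is non-zero, we are done. Otherwise $u(t)=(t-k)(t-\ell)u_2$ with $u_2\ne0$, and so $u'(k)=-u'(\ell)\ne0$.
\end{proof}

All our vertex orderings have the following form. The vertex-set is partitioned into \defn{blocks}, and each block has a positive integer \defn{label}. There is a map $\Phi$ from the vertices to $\mathcal Q$ that is injective on each block. The blocks are listed one after another, and a block with label $k$ is sorted according to $\prec_k$ on its $\Phi$-values. We write $\Phi_x$ for the polynomial assigned to $x$.

\begin{lem}\label{l:blocks}
Let $X$ and $Y$ be blocks with labels $k\ne\ell$. Let $F$ be a set of edges $xy$, with $x\in X$ and $y\in Y$, on which $\Phi_y-\Phi_x$ is constant. Then $F$ can be partitioned into at most $|\{\Phi_x(k)+\Phi_x(\ell):x\in X\}|$ stacks.
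\end{lem}

\begin{proof}
Group the edges by the value of $\Phi_x(k)+\Phi_x(\ell)$. Let $xy$ and $x'y'$ be distinct edges in one group. Then $x\ne x'$, and we may assume that $\Phi_x\prec_k\Phi_{x'}$. Lemma~\ref{l:opposite} gives $\Phi_{x'}\prec_\ell\Phi_x$, and translation gives $\Phi_{y'}\prec_\ell\Phi_y$. So the two edges are nested.
\end{proof}

A set of pairs of blocks is a \defn{non-crossing matching} if the pairs are disjoint and no two of them cross in the ordering of the blocks. Edges belonging to different pairs of such a matching never cross, so these pairs can share their stacks.

\begin{proof}[Proof of Theorem~\ref{t:fibre}]
Let $m=m_1\cdots m_r$ and $M=\lceil m^{1/3}\rceil\le2m^{1/3}$. Use mixed-radix notation to identify the vertices of $J=P_{m_1}\boxtimes\dots\boxtimes P_{m_r}$ with $0,\dots,m-1$. Then $y-x$ takes at most $3^r$ values as $x,y$ range over equal or adjacent vertices of $J$. The parities of the coordinates give a proper colouring of $J$ with $2^r$ colours.

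Take $A=\mathbb Z$. If $x=x_0+x_1M+x_2M^2$ in base $M$, let $\Phi_{(v,x)}=x_0+x_1t+x_2t^2$ for every $v\in V(G)$. The polynomial $u=\Phi_{(w,y)}-\Phi_{(v,x)}$ has coefficients strictly between $-M$ and $M$, and $u(M)=y-x$. Given $y-x$, there are at most two choices for $u_0$, then at most two for $u_1$, and then $u_2$ is determined. So $u$ takes at most $4\cdot3^r$ values on the edges of $G\boxtimes J$.

For each $v\in V(G)$ and each colour $c$ of $J$, let the vertices $(v,x)$ with $x$ of colour $c$ form a block. List the blocks according to a dispersable $s$-stack layout of $G$, breaking ties by $c$. Since $G$ has maximum degree at most $s$, it has a proper $(s+1)$-colouring. Label each block by the pair consisting of the colour of $v$ and $c$, encoded as an integer between $1$ and $p=(s+1)2^r$. The ends of every edge then lie in blocks with different labels.

Consider adjacent blocks $(v,c)$ and $(w,c')$, listed in this order. Classify the pair by $c$, by $c'$, and by the stack containing $vw$, with one extra class for $v=w$. This gives at most $(s+1)4^r$ non-crossing matchings. On a block, $\Phi_{(v,x)}(k)+\Phi_{(v,x)}(\ell)$ is an integer between $0$ and $6p^2(M-1)$ for all labels $k,\ell$. By Lemma~\ref{l:blocks}, the number of stacks needed is at most
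\[(s+1)4^r\cdot4\cdot3^r\cdot6p^2M\le48^{r+1}(s+1)^3m^{1/3}.\qedhere\]
\end{proof}

\section{Upper Bound for Trees}

This section proves Theorem~\ref{t:trees}. Implicit constants depend only on $d$ and $\Delta$. There are two obstacles to repeating the last proof. The edges of a tree need not be described by few translations. Also, by Theorem~\ref{t:binary}, the product of the first two factors need not have bounded stack-number. We therefore work at many scales, and let the two coordinates that play the role of $G$ vary from vertex to vertex. The costs of the scales will decay geometrically.

We begin with a standard separator lemma.

\begin{lem}\label{l:sep}
Let $F$ be a forest, let $M\subseteq V(F)$, and let $m>0$ be real. There is a set $Z\supseteq M$ with $|Z|\le2(|M|+|V(F)|/m)$ such that each component of $F-Z$ has at most $m$ vertices and sends at most two edges to $Z$.
\end{lem}

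\begin{proof}
Root each component. Repeatedly choose a lowest vertex whose remaining subtree has more than $m$ vertices, add that vertex to $M$, and discard its subtree. This adds at most $|V(F)|/m$ vertices. In each component of $F$, take the smallest subtree containing all its vertices in the enlarged set $M$. Let $Z$ consist of $M$ and all vertices of degree at least $3$ in these subtrees. The leaves of the subtrees lie in $M$, so this at most doubles the size. A component of $F-Z$ sending three edges to $Z$ would contain one of these vertices of degree at least $3$, which is impossible.
\end{proof}

\begin{lem}\label{l:parts}
Let $T$ be an $n$-vertex tree with maximum degree at most $\Delta$, and let $m\ge1$. Then $T$ can be partitioned into at most $2+2n/m$ subtrees, each with at most $1+\Delta m$ vertices and at most $\Delta$ edges leaving it.
\end{lem}

\begin{proof}
Root $T$ and apply Lemma~\ref{l:sep} with $M$ consisting of the root. For $z\in Z$, form a part from $z$ and the components of $T-Z$ that contain a child of $z$. Each edge at $z$ either leaves this part, or enters a component that sends at most one further edge to $Z$.
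\end{proof}

Fix an integer $q$ with $K=q^3\ge32\Delta$. A \defn{letter} is a polynomial of degree at most $2$ with coefficients in $\{0,\dots,q-1\}$, so there are $K$ letters. A \defn{word} is a finite sequence of letters. The next lemma is in the spirit of the tree embeddings of Bhatt, Chung, Leighton and Rosenberg~\cite{BCLR}. What matters here is that the bound in (c) is small both for short words and for long words.

\begin{lem}\label{l:address}
Let $T$ be a tree with maximum degree at most $\Delta$ and at most $K^H$ vertices, and let $M$ be a set of at most $K$ vertices. Each vertex can be given a word of length at most $H$, called its \defn{address}, so that:
\begin{itemize}
\item[(a)] the vertices of $M$ have the empty address;
\item[(b)] the addresses of adjacent vertices are equal, or one extends the other by one letter;
\item[(c)] each word of length $i$ is the address of at most $4K(1+\min\{i,H-i\})^2$ vertices.
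\end{itemize}
\end{lem}

\begin{proof}
Let $R_i=K(1+\min\{i,H-i\})^2$, and note that $R_{i+1}\ge R_i/4$. For each word $w$ of length $i\le H$, we construct a set $W_w\subseteq V(T)$ with at most $R_i$ \defn{marked} vertices. Every vertex of $W_w$ with a neighbour outside $W_w$ will be marked. For the empty word, take $V(T)$ and mark $M$.

If $i=H$, give every vertex of $W_w$ the address $w$. If $i<H$ and $W_w$ is empty, let the sets of all extensions of $w$ be empty. Otherwise, apply Lemma~\ref{l:sep} to $T[W_w]$ and its marked vertices with $m=|W_w|/R_i$. Give the resulting set $Z$ the address $w$, and note that $|Z|\le4R_i$. Since $T$ is connected and $Z$ contains the marked vertices, every component of $T[W_w]-Z$ has a neighbour in $Z$. So there are at most $4\Delta R_i$ components. Sort them by decreasing size, and deal them cyclically to the $K$ sets $W_{w\lambda}$, where $\lambda$ is a letter. In each of these sets, mark the neighbours of $Z$.

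Each new set receives at most $4\Delta R_i/K$ components, and therefore has at most $8\Delta R_i/K\le R_{i+1}$ marked vertices. Its size exceeds the average by at most the size of the largest component, so
\[|W_{w\lambda}|\le\frac{|W_w|}{K}\Big(1+\frac K{R_i}\Big).\]
As $\prod_i(1+K/R_i)\le e^{\pi^2/3}<27$, the sets for words of length $H$ have fewer than $27$ vertices. This proves (c), and (a) is clear. For (b), the ends of an edge stay in the same set until one of them receives an address. If the other does not receive that address too, then it is marked and receives its address in the next step.
\end{proof}

We also need a special case of a layout of Pupyrev~\cite{Pupyrev}.

\begin{lem}\label{l:two}
If $S$ and $S'$ are trees with maximum degree at most $\Delta$, then $\dsn(S\boxtimes S')\in O(\log(2|V(S')|))$.
\end{lem}

\begin{proof}
Order $V(S')$ recursively, listing a centroid and then each remaining component in turn. View the edges as closed intervals. Each point lies in at most $c=\Delta\log_2(2|V(S')|)$ of them, so $E(S')$ splits into at most $c$ classes of disjoint intervals. In a $1$-stack layout of $S$, replace each vertex by a copy of this ordering, reversed for the vertices on one side of the bipartition of $S$. The edges inside the copies need at most $c$ stacks. Between two adjacent copies, the edges joining corresponding vertices are nested, and each class of $E(S')$ gives two more nested matchings. Since $E(S)$ is a union of $\Delta$ matchings, $c+\Delta(2c+1)$ stacks suffice, and each is a matching.
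\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:trees}]
Let $H_j=1+\lceil\log_Kn_j\rceil$ for $j\ge3$, and let $H=H_1=H_2=H_3$.

\smallskip\noindent\emph{Addresses.}
For $j\in\{1,2\}$, divide $T_j$ into \defn{parts} using Lemma~\ref{l:parts} with $m=n_3$. Let $S_j$ be the tree obtained by contracting the parts. Apply Lemma~\ref{l:address} to each part, with $M$ the set of its vertices that have a neighbour in another part. For $j\ge3$, regard $T_j$ as a single part, so that $S_j$ has one vertex. Apply Lemma~\ref{l:address} to it with $H_j$ in place of $H$ and $M=\emptyset$, and put $H-H_j$ zero letters in front of every address. Properties (b) and (c) now hold within every part, with the same $H$. Adjacent vertices in different parts both have the empty address.

Properly colour each $S_j$ with $0$ and $1$. Number consecutively the vertices of $T_j$ that share a part and an address. The \defn{tag} of a vertex consists of the colour of its part, the length of its address, and its number. Adjacent vertices of $T_j$ have different tags.

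Let $v=(v_1,\dots,v_d)$ be a vertex of the product, and let $x_j$ be the address of $v_j$, with length $i_j$. The \defn{profile} of $v$ is its $d$-tuple of tags, so adjacent vertices have different profiles. The \defn{home} of $v$ is its $d$-tuple of parts, which is a vertex of $\Gamma=S_1\boxtimes\dots\boxtimes S_d\cong S_1\boxtimes S_2$. By Lemmas~\ref{l:parts} and~\ref{l:two}, $\Gamma$ has a dispersable layout with $D\in O(\log(2n_2/n_3))$ stacks.

\smallskip\noindent\emph{Blocks.}
Let $a\le b$ be the two smallest of $i_1,\dots,i_d$, counted with multiplicity. The \defn{table} of $v$ is the array with $d$ rows and $b$ columns whose $j$-th row is $x_j$, truncated to length $b$ or padded with stars to length $b$. We read it as a sequence of columns. The first $a$ columns are \defn{full}, meaning that they have no star. Each later column has exactly one star, always in the same row, called the \defn{short row}. A block is a non-empty set consisting of all vertices with a given home, table and profile.

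Order the blocks first by home, following the layout of $\Gamma$, then by table, and finally by profile in any fixed way. Tables with the same home $\gamma$ are ordered lexicographically, with each table preceding its extensions. To compare the first columns in which two tables differ, fix a reference ordering of all possible columns and use the following rules.
\begin{itemize}
\item Full columns come first, in the reference order. Starred columns follow, grouped by the row of the star.
\item Suppose that both columns have their star in row $j$ and are preceded by exactly $a$ full columns. Use the reference order if $a$ plus the colour of $\gamma_j$ is even, and its reverse otherwise.
\end{itemize}
For each sequence $u$ of columns, the blocks with home $\gamma$ whose table begins with $u$ form an interval $I(\gamma,u)$.

\begin{claim}
For any two profiles $\pi$ and $\pi'$, the pairs of adjacent blocks with these profiles can be partitioned into $O(D)$ non-crossing matchings.
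\end{claim}

To prove this, let $vv'$ be an edge whose ends have profiles $\pi,\pi'$ and homes $\gamma,\gamma'$. The homes are equal or adjacent in $\Gamma$, and if they are adjacent then the profiles determine which is which. Classify the pair by the stack containing $\gamma\gamma'$, with an extra class for $\gamma=\gamma'$. Distinct pairs of homes in one class are disjoint and do not cross. So it suffices to fix $\gamma$ and $\gamma'$ and use $O(1)$ matchings.

The profiles determine $a,b$ and the corresponding numbers $a',b'$ for $v'$, and we have $|a-a'|\le1$ and $|b-b'|\le1$. Put $a_0=\min\{a,a'\}$ and $b_0=\min\{b,b'\}$. The two tables agree in their first $a_0$ columns. If $\gamma\ne\gamma'$, then $a=a'=0$.

First suppose that $b_0\le a_0+1$. The tables are then $us$ and $us'$, where $u$ has $a_0$ columns, and $s$ and $s'$ have at most two columns each. There are $O(1)$ choices for $(s,s')$. Given this choice, $u$ determines the pair of blocks. If $\gamma\ne\gamma'$, then $u$ is empty and there is only one pair. If $\gamma=\gamma'$, then the pairs lie in the disjoint intervals $I(\gamma,u)$. Either way they form a non-crossing matching.

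Now suppose that $b_0\ge a_0+2$. A coordinate $j$ in which one of $v,v'$ has an address of length $a_0$ has length less than $b_0$ in both. So $j$ is the short row of both tables, and every other row agrees in the first $b_0$ columns. The addresses in the other coordinates are non-empty, so the homes can differ only in coordinate $j$. If $\gamma=\gamma'$ and $a=a'$, then the tables agree in their first $b_0$ columns and have at most one more column each. In this case we argue as in the previous paragraph.

Otherwise, either $\gamma=\gamma'$ and $|a-a'|=1$, or $a=a'=0$ and $\gamma_j$ is adjacent to $\gamma'_j$. In both cases the second ordering rule uses opposite parities for the two tables. The tables have the form
\[u\,c\,w\,s\qquad\text{and}\qquad u\,c'\,w\,s',\]
where $u$ has $a_0$ columns, $c$ and $c'$ are single columns, $w$ consists of $b_0-a_0-1$ starred columns, and $s$ and $s'$ have at most one column each. Fix one of the $O(1)$ choices for $(c,c',s,s')$. Pairs with different $u$ occur only when $\gamma=\gamma'$, and they lie in disjoint intervals $I(\gamma,u)$. For fixed $u$, the intervals $I(\gamma,uc)$ and $I(\gamma',uc')$ are disjoint, since $\gamma\ne\gamma'$ or $c\ne c'$. They list the sequences $w$ in opposite orders, so the pairs are nested. This proves the claim.

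\smallskip\noindent\emph{Labels.}
Within a block, all letters of $x_j$ are fixed except for the last
\[e_j=\max\{0,\ i_j-\max\{b,H-H_j\}\}.\]
Define the \defn{weight} of the profile to be $\mu=H_3+\dots+H_d-(e_1+\dots+e_d)$. The weights of the profiles of adjacent vertices differ by at most $2d$.

Let $J$ be obtained from $\{1,\dots,d\}$ by deleting two indices whose lengths are $a$ and $b$, and put $m_j=\min\{H-b,H_j\}$. Recall that $i_j\ge H-H_j$ for all $j$. For $j\in J$ we thus have $e_j=m_j-(H-i_j)$. For $j\notin J$ we have $e_j=0$ and $m_j=H-b$. Since also $m_1=m_2=m_3=H-b$,
\[\sum_{j\in J}m_j=\sum_{j=3}^dm_j\le H_3+\dots+H_d-b,\qquad\text{and so}\qquad\mu\ge b+\sum_{j\in J}(H-i_j).\]
In particular, $0\le\min\{i_j,H-i_j\}\le\mu$ for every $j$. By (c), at most $(16K(\mu+1)^3)^d$ profiles have weight at most $\mu$. Number the profiles $1,2,\dots$ in order of weight, and label each block by the number of its profile. A block of weight $\mu$ then has label $O((\mu+1)^{3d})$, and adjacent blocks have different labels.

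\smallskip\noindent\emph{Stacks.}
For a word $x=\lambda_1\cdots\lambda_i$, let $\varphi(x)=\sum_{h=1}^iq^{H-h}\lambda_h$. Take $A=\mathbb Z^d$ and $\Phi_v=(\varphi(x_1),\dots,\varphi(x_d))$. The map $\varphi$ is injective on words of a given length, so $\Phi$ is injective on each block. This completes the definition of the vertex ordering.

Fix a profile $\pi$ of weight $\mu$ and a profile $\pi'$ of an adjacent vertex. Let their labels be $k$ and $\ell$, and put $p=\max\{k,\ell\}\in O((\mu+1)^{3d})$. Consider the edges $vv'$ with these profiles. By (b), the last letters of the addresses in $v$ and $v'$ determine $\Phi_{v'}-\Phi_v$, so this difference takes $O(1)$ values.

As $v$ ranges over a block with profile $\pi$, the polynomial $\varphi(x_j)$ is a fixed polynomial plus $q^{H-i_j}g$, where $g$ has coefficients in $\{0,\dots,q^{e_j}-1\}$. Hence the number of values of $\Phi_v(k)+\Phi_v(\ell)$ on the block is at most
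\[\prod_{j=1}^d6p^2q^{e_j}=(6p^2)^d\,q^{H_3+\dots+H_d-\mu}\in O\big((\mu+1)^{6d^2}q^{-\mu}(n_3\cdots n_d)^{1/3}\big).\]
By the claim and Lemma~\ref{l:blocks}, the edges with profiles $\pi,\pi'$ need at most $O(D)$ times this many stacks. For each $\mu$ there are $O((\mu+1)^{6d})$ choices of $(\pi,\pi')$. The total number of stacks is therefore
\[O\Big(D\,(n_3\cdots n_d)^{1/3}\sum_{\mu\ge0}(\mu+1)^{6d^2+6d}q^{-\mu}\Big),\]
and the series converges.
\end{proof}

\section{Two Trees}

This section proves Theorem~\ref{t:binary}. We cut a layout into two intervals and study the interface between them. If there are few stacks, then the interface has polynomial growth. On the other hand, for a well-chosen cut it must follow many of the exponentially many branches of $B_h$.

A vertex ordering has \defn{cutwidth} at most $k$ if at most $k$ edges pass over each gap between consecutive vertices. We use the following standard fact.

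\begin{lem}\label{l:growth}
If a graph has an ordering of cutwidth at most $k$, then every ball of radius $L$ has at most $(2L+1)^k$ vertices.
\end{lem}

\begin{proof}
A ball is spanned by a tree of diameter at most $2L$. We bound the order of such a tree by induction on $k$, the case $k=0$ being trivial. Delete the edges of the path joining its first and last vertices. This leaves at most $2L+1$ trees, each with diameter at most $2L$ and cutwidth at most $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:binary}]
Assume that $h$ is large. Let $G$ be a triangulation of $B_h\cart B_h$, with an $s$-stack layout in the order $v_1,\dots,v_N$. Each vertex has degree at most $15$ and lies in at most $18$ triangles. For a \defn{threshold} $t$, colour $v_1,\dots,v_t$ red and the other vertices blue. Let $Y_t$ be the graph whose vertices are the red--blue edges of $G$, two being adjacent if they lie in a common triangle.

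Order the vertices of $Y_t$ by their red ends. Consider a gap, and let $v_a$ be the red end of the edge just before it. An edge of $Y_t$ passing over the gap comes from a triangle that either contains $v_a$ or is rainbow in the $(a,t)$-colouring. By Lemma~\ref{l:few}, there are at most $3\cdot18s^3$ rainbow triangles. So this ordering has cutwidth at most $k=72s^3$.

Choose leaves $x^0,y^0$ below the left child of the root of $B_h$ and leaves $x^1,y^1$ below the right child, uniformly and independently. Let $F$ be the subgraph of $G$ induced by the product of the $x^0x^1$-path and the $y^0y^1$-path. It is a triangulated $(2h+1)\times(2h+1)$ grid. Let $Q^i$ be its quadrant given by the paths from the root to $x^i$ and to $y^i$. The \defn{extent} of a set of vertices of $F$ is the largest difference between two of its members in one grid coordinate.

Let $\tau^i$ be the least threshold at which $Q^i$ contains a red path of extent $h$. The variables $\tau^0$ and $\tau^1$ are independent. By the Hex Lemma~\cite{Gale}, every $2$-colouring of $Q^i$ has a monochromatic path joining two opposite sides. So $Q^i$ has a blue path of extent $h$ at threshold $\tau^i-1$. Losing one vertex, it has a blue path of extent at least $r=h/2-1$ at every threshold up to $\tau^i$.

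Choose medians of $\tau^0$ and $\tau^1$, and let $t$ be the smaller one, say that of $\tau^0$. With probability at least $1/4$ we have $\tau^0\le t\le\tau^1$. In this event, at threshold $t$, the grid $F$ contains a red path $R$ and a blue path $R'$, each of extent at least $r$.

Consider this event, and consider the subgraph of $Y_t$ defined by the edges and triangles of $F$. Each of its components contains zero or two edges of every triangle of $F$, and is therefore an edge cut of $F$. A path from $R$ to $R'$ has an odd number of red--blue edges, so it has an odd number of edges in some component $C$. Then $R$ and $R'$ lie on opposite sides of the cut $C$. Let $Z$ be the set of ends of the edges in $C$. If $Z$ had extent less than $r$, then deleting its bounding box from $F$ would leave a connected graph that has no edge of $C$ and meets both $R$ and $R'$. This is impossible, so $Z$ has extent at least $r$. Since $Z$ is connected in $F$, it contains two vertices whose depths in one copy of $B_h$ differ by at least $r/2$.

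Put $L=3(2h+1)^2\ge|E(F)|$. Call a pair $(z,z')$ of vertices of $G$ \defn{steep} if they are ends of edges at distance at most $L$ in $Y_t$, and $z'$ is deeper than $z$ by at least $r/2$ in some coordinate. We have shown that $F$ contains a steep pair with probability at least $1/4$.

By Lemma~\ref{l:growth}, each $z$ is the first member of at most $30(2L+1)^k$ steep pairs. A vertex of depth $\delta$ in $B_h$ lies on the random leaf-to-leaf path with probability $\min\{1,2^{1-\delta}\}$, and the two paths are independent. So every steep pair satisfies
\[\Pr[z,z'\in V(F)]\le2^{1-r/2}\Pr[z\in V(F)].\]
Summing over all steep pairs gives
\[\tfrac14\le30(2L+1)^k\,2^{1-r/2}(2h+1)^2.\]
Hence $72s^3=k\in\Omega(h/\log h)$.
\end{proof}

\section{Open Problems}

Three questions remain.
\begin{itemize}
\item What is the correct factor in Theorem~\ref{t:trees} when $n_2/n_3$ is large? Even for $B_h\boxtimes B_h$, Theorem~\ref{t:binary} and Lemma~\ref{l:two} leave a gap between $(h/\log h)^{1/3}$ and $h$.
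\item How does the constant in Theorem~\ref{t:paths} depend on $d$ when the paths are long? Our proofs place it between $\Omega(d^{-2/3})$ and $2^{O(d)}$.
\item Do $N$-vertex graphs of bounded degree and bounded queue-number have stack-number $O(N^{1/3})$? By Theorem~\ref{t:paths}, no smaller exponent is possible.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BBH} P.~Beame, E.~Blais and D.-T.~Huynh-Ngoc. Longest common subsequences in sets of permutations. 2009, arXiv:0904.1615.

\bibitem{BK79} F.~Bernhart and P.~C.~Kainen. The book thickness of a graph. \emph{J. Combin. Theory Ser. B}, 27:320--331, 1979.

\bibitem{BCLR} S.~N.~Bhatt, F.~R.~K.~Chung, F.~T.~Leighton and A.~L.~Rosenberg. Universal graphs for bounded-degree trees and planar graphs. \emph{SIAM J. Discrete Math.}, 2:145--155, 1989.

\bibitem{CLR87} F.~R.~K.~Chung, F.~T.~Leighton and A.~L.~Rosenberg. Embedding graphs in books: a layout problem with applications to VLSI design. \emph{SIAM J. Algebraic Discrete Methods}, 8:33--58, 1987.

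\bibitem{DO95} G.~Ding and B.~Oporowski. Some results on tree decomposition of graphs. \emph{J. Graph Theory}, 20:481--499, 1995.

\bibitem{DEHMW} V.~Dujmovi\'c, D.~Eppstein, R.~Hickingbotham, P.~Morin and D.~R.~Wood. Stack-number is not bounded by queue-number. \emph{Combinatorica}, 42:151--164, 2022.

\bibitem{EHMNSW} D.~Eppstein, R.~Hickingbotham, L.~Merker, S.~Norin, M.~T.~Seweryn and D.~R.~Wood. Three-dimensional graph products with unbounded stack-number. \emph{Discrete Comput. Geom.}, 71:1210--1237, 2024. arXiv:2202.05327.

\bibitem{Gale} D.~Gale. The game of Hex and the Brouwer fixed-point theorem. \emph{Amer. Math. Monthly}, 86:818--827, 1979.

\bibitem{GKS89} Z.~Galil, R.~Kannan and E.~Szemer\'edi. On $3$-pushdown graphs with large separators. \emph{Combinatorica}, 9:9--19, 1989.

\bibitem{Gromov} M.~Gromov. Singularities, expanders and topology of maps. Part 2: from combinatorics to topology via algebraic isoperimetry. \emph{Geom. Funct. Anal.}, 20:416--526, 2010.

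\bibitem{Hume} D.~Hume. Topological expanders, coarse geometry and thick embeddings of complexes. 2024, arXiv:2411.13294.

\bibitem{Kar12} R.~Karasev. A simpler proof of the Boros--F\"uredi--B\'ar\'any--Pach--Gromov theorem. \emph{Discrete Comput. Geom.}, 47:492--495, 2012.

\bibitem{Kar13} R.~Karasev. An analogue of Gromov's waist theorem for coloring the cube. \emph{Discrete Comput. Geom.}, 49:444--453, 2013.

\bibitem{Leung} Y.~H.~A.~Leung. Graphs with queue number three and unbounded stack number. 2023, arXiv:2303.15660.

\bibitem{LNW} C.-H.~Liu, S.~Norin and D.~R.~Wood. Product structure and tree-decompositions. 2024, arXiv:2410.20333.

\bibitem{Malitz} S.~M.~Malitz. Graphs with $E$ edges have pagenumber $O(\sqrt E)$. \emph{J. Algorithms}, 17:71--84, 1994.

\bibitem{Pupyrev} S.~Pupyrev. Book embeddings of graph products. 2020, arXiv:2007.15102.

\bibitem{Wood05} D.~R.~Wood. Queue layouts of graph products and powers. \emph{Discrete Math. Theor. Comput. Sci.}, 7:255--268, 2005.

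\bibitem{Yan89} M.~Yannakakis. Embedding planar graphs in four pages. \emph{J. Comput. System Sci.}, 38:36--67, 1989.

\end{thebibliography}

\end{document}
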